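# Restricted sumsets with arbitrary forbidden differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,\ldots,A_n$ and $S_{ij}$ $(i<j)$ be finite subsets of a field of characteristic zero, or of $\mathbb Z/p\mathbb Z$ with $p>n$ prime. We prove that the set of sums $a_1+\cdots+a_n$ with $a_i\in A_i$ and $a_i-a_j\notin S_{ij}$ is either empty or of size at least
$$\min\Big\{p,\ \sum_i(|A_i|-1)-\sum_{i<j}(|S_{ij}|+1)+1\Big\},$$
where $p=\infty$ in characteristic zero. The bound is sharp, and nothing is assumed about the cardinalities. We also give a sufficient condition for nonemptiness, and a theorem over general fields which contains those of Hou–Sun, Sun–Yeh and Zhao stated below.

## 1. Introduction

Throughout, $F$ is a field of characteristic $p$, and characteristic zero is written $p=\infty$. Put $[n]=\{1,\ldots,n\}$. Given finite nonempty sets $A_1,\ldots,A_n\subseteq F$ and finite sets $S_{ij}\subseteq F$ $(1\le i<j\le n)$, we study
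$$C=\{a_1+\cdots+a_n:\ a_i\in A_i,\ a_i-a_j\notin S_{ij}\text{ for } i<j\}.$$
The closest earlier estimates for $|C|$ are these.

(i) (Dias da Silva and Hamidoune [DH]; Alon, Nathanson and Ruzsa [ANR]) Let every $S_{ij}$ be $\{0\}$. Then $|C|\ge\min\{p,n|A|-n^2+1\}$ if all $A_i$ equal $A$, and $|C|\ge\min\{p,\sum_i(|A_i|-i)+1\}$ if $|A_1|<\cdots<|A_n|$.

(ii) (Hou and Sun [HS]; Zhao [Z]) If $|A_i|=k$, $|S_{ij}|\le 2m$ and $p>mn$, then
$$|C|\ge\min\{p,\ n(k-1)-mn(n-1)+1\}.$$

(iii) (Sun and Yeh [SY, Theorem 1.1]) If $|A_i|=k-n+i$, $|S_{ij}|<2m$ and $p>\max\{mn,\ n(k-1)-mn(n-1)\}$, then
$$|C|\ge n(k-1)-mn(n-1)+1.$$

(iv) (Pan and Sun [PS]) If $n=2<p$ and $0<|S_{12}|<p$, then
$$|C|\ge\min\{p,\ |A_1|+|A_2|-|S_{12}|-2\}.$$

(v) (Sun and Zhao [SZ, Theorem 1.3]) Put $s=\sum_{i<j}|S_{ij}|$. If $\prod_{i<j}(x_i-x_j)^{|S_{ij}|}$ contains a monomial whose degree in each $x_i$ is less than $|A_i|$, then
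$$|C|\ge\min\Big\{p-s,\ \sum_i(|A_i|-1)-2s+1\Big\}.$$

Results (ii) and (iii) rest on product formulas for a single coefficient. Such formulas are available only for special patterns of cardinalities; a few more patterns are treated in [Z] and [KNPV]. Result (v) allows general cardinalities, but each forbidden difference lowers its bound by two. We shall replace $2s$ by $s+\binom n2$, and $p-s$ by $p$.

For positive integers $k_1,\ldots,k_n$, let $J(k_1,\ldots,k_n)$ be the ideal $(x_1^{k_1},\ldots,x_n^{k_n})$ of $F[x_1,\ldots,x_n]$. We pass from polynomials to sumsets in the usual way.

**Combinatorial Nullstellensatz** ([A]). *If the homogeneous part of highest degree of a polynomial lies outside $J(|A_1|,\ldots,|A_n|)$, then the polynomial does not vanish identically on $A_1\times\cdots\times A_n$.*

**Lemma 1.1** (cf. [ANR]). *Let $L,L_1,\ldots,L_h$ be nonzero linear forms, let $S_j\subseteq F$ have at most $s_j$ elements, and put*
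$$V=\{L(a):\ a\in A_1\times\cdots\times A_n,\ L_j(a)\notin S_j\text{ for }1\le j\le h\}.\tag{1.1}$$
*If $L^N\prod_jL_j^{s_j}\notin J(|A_1|,\ldots,|A_n|)$, then $|V|>N$.*

*Proof.* Otherwise the polynomial
$$L^{N-|V|}\prod_{v\in V}(L-v)\prod_{j=1}^h\Big(L_j^{s_j-|S_j|}\prod_{c\in S_j}(L_j-c)\Big)$$
vanishes on $A_1\times\cdots\times A_n$ and contradicts the Nullstellensatz. ∎

For $I\subseteq[n]$ define
$$\mu(I)=\sum_{i,j\in I,\ i<j}(|S_{ij}|+1),\qquad \delta(I)=\sum_{i\in I}(|A_i|-1)-\mu(I).$$
We shall use the condition
$$\mu(I)\le p(|I|-1)\quad\text{for all } I\subseteq[n]\text{ with }|I|\ge2.\tag{1.2}$$
It holds when $p=\infty$. It also holds when all $|S_{ij}|<2m$ and $p\ge mn$.

Our main results follow. Section 2 supplies the algebra they require, and Section 3 completes their proofs.

**Theorem 1.1.** *Let $p>n$.*

(a) *Suppose that $F=\mathbb Z/p\mathbb Z$ or that (1.2) holds. If $C\ne\emptyset$, then*
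$$|C|\ge\min\Big\{p,\ \sum_{i=1}^n(|A_i|-1)-\sum_{i<j}(|S_{ij}|+1)+1\Big\}.\tag{1.3}$$

(b) *If (1.2) holds and $\delta(I)\ge0$ for every $I\subseteq[n]$, then $C\neq\emptyset$, and so (1.3) holds.*

*Remark 1.1.* Equality occurs in (1.3) for every $n$. Over $\mathbb Q$, take $A_i=\{0,\ldots,k-1\}$ and $S_{ij}=\{1-m,\ldots,m-1\}$ with $k>m(n-1)$. All admissible sums are then integers between $m\binom n2$ and $n(k-1)-m\binom n2$. Equality also occurs for very unequal sets: if
$$A_1=\{0,1\},\quad A_2=\{0,1,\ldots,2t-1\},\quad S_{12}=\{0,-2,\ldots,2-2t\},\tag{1.4}$$
then $C=\{1,3,\ldots,2t-1\}$. Thus the extra gain which (i) obtains from distinct cardinalities does not extend to larger sets $S_{ij}$.

*Remark 1.2.* Part (b) fails without (1.2). Let $A_i=\mathbb Z/p\mathbb Z$ and $S_{ij}=\{1-m,\ldots,m-1\}$ with $m(n-1)<p<mn$. Then all $\delta(I)\ge0$, but $C=\emptyset$. For $A_i=\mathbb Z/p\mathbb Z$ and intervals $S_{ij}$, part (b) concerns circular colourings. That case is close to recent work of Jafari [J] and Naserasr [N], and we claim no priority for it.

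**Corollary 1.1.** *If $p>mn$, all $|S_{ij}|<2m$ and all $|A_i|>m(n-1)$, where $m\ge1$, then*
$$|C|\ge\min\Big\{p,\ \sum_i(|A_i|-1)-mn(n-1)+1\Big\}.$$

*Proof.* We have $\mu(I)\le m|I|(|I|-1)$, so Theorem 1.1(b) applies. ∎

When the $|S_{ij}|$ have a common bound, symmetry gives more.

**Theorem 1.2.** *Let $m$ be a positive integer with $p>mn$. Let $k_1\le\cdots\le k_n$ be integers such that $\sum_{i=1}^r(k_i-1)\ge mr(r-1)$ for all $r\in[n]$. Then*
$$|C|\ge\min\Big\{p,\ \sum_{i=1}^n(k_i-1)-mn(n-1)+1\Big\}$$
*in each of the following cases.*

(a) *$|A_i|\ge\min_{j\ge i}(k_j-j+i)$ for all $i$, and $|S_{ij}|<2m$ for all $i<j$.*

(b) *$|A_i|\ge k_i$ for all $i$, $|S_{ij}|\le2m$ when $k_i=k_j$, and $|S_{ij}|<2m$ otherwise.*

*Remark 1.3.* Take $k_1=\cdots=k_n=k>m(n-1)$; for smaller $k$, results (ii) and (iii) are trivial. Case (a) then gives the Sun–Yeh theorem and extends it to the range $p\le n(k-1)-mn(n-1)$. Case (b) gives (ii). Example (1.4) with $t=2m$ shows that the requirement $k_i=k_j$ in (b) cannot be omitted.

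The last theorem treats other linear restrictions, and its proof is elementary.

**Theorem 1.3.** *In the notation of Lemma 1.1, suppose that $L$ is not a linear combination of fewer than $n$ of the forms $x_1,\ldots,x_n,L_1,\ldots,L_h$. If $\prod_jL_j^{s_j}\notin J(|A_1|,\ldots,|A_n|)$, then*
$$|V|\ge\min\Big\{p,\ \sum_{i=1}^n(|A_i|-1)-\sum_{j=1}^h(s_j+1)+1\Big\}.$$

## 2. Nonvanishing of products of linear forms

We first show that a product which survives modulo $J(k_1,\ldots,k_n)$ still survives after multiplication by a high power of $L$. Pan and Sun [PS, Lemma 1] used differentiation for this purpose when $n=2$. The ideal $\mathfrak q$ below and its degree bound come from the theory of box splines [DM]; we include the argument.

**Theorem 2.1.** *Let $L,L_1,\ldots,L_h$ be nonzero linear forms such that $L$ is not a linear combination of fewer than $n$ of $x_1,\ldots,x_n,L_1,\ldots,L_h$. Suppose that $P=\prod_jL_j^{s_j}\notin J=J(k_1,\ldots,k_n)$. Then the largest integer $N\ge0$ with $PL^N\notin J$ satisfies*
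$$N\ge\min\Big\{p-1,\ \sum_{i=1}^n(k_i-1)-\deg P-h\Big\}.$$

*Proof.* The integer $N$ exists because $L$ is nilpotent modulo $J$. Assume that $N<p-1$, and put $u=PL^N$. Let $\Lambda$ be the list $x_1,\ldots,x_n,L_1,\ldots,L_h$.

Consider an $(n-1)$-dimensional space $W$ of linear forms spanned by members of $\Lambda$. Let $Q_W$ be the product of the members of $\Lambda$ outside $W$. Since $L\notin W$, there is a derivation $\partial$ with constant coefficients such that $\partial W=0$ and $\partial L=1$. Put $\theta=Q_W\partial$.

Every $\lambda\in\Lambda$ divides $\theta(\lambda)$. Hence $\theta(J)\subseteq J$ and $P\mid\theta(P)$. Applying $\theta$ to $PL^{N+1}\in J$ gives
$$\theta(P)L^{N+1}+(N+1)Q_Wu\in J.$$
The first term lies in $J$, and $N+1\ne0$ in $F$. Thus $\mathfrak q u\subseteq J$, where $\mathfrak q$ is the ideal generated by all the $Q_W$.

We claim that $\mathfrak q$ contains every monomial of degree $h+1$. For a sublist $T$ of $\Lambda$, let $\Pi_T$ be the product of its members. If $\Lambda\setminus T$ does not span all linear forms, it lies in some $W$ as above, and $Q_W\mid\Pi_T$. If it does span, each $x_i\Pi_T$ is a linear combination of products $\Pi_{T'}$ with $|T'|=|T|+1$. By induction on $t$, every monomial of degree $t\le h+1$ is therefore congruent modulo $\mathfrak q$ to a linear combination of products $\Pi_T$ with $|T|=t$. For $t=h+1$ the list $\Lambda\setminus T$ has only $n-1$ members, so $\Pi_T\in\mathfrak q$. This proves the claim.

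The homogeneous polynomial $u$ contains a monomial $\prod_i x_i^{\beta_i}$ with all $\beta_i<k_i$. For $v=\prod_ix_i^{k_i-1-\beta_i}$ we have $uv\notin J$, so $v\notin\mathfrak q$. Therefore
$$\sum_i(k_i-1)-\deg P-N=\deg v\le h.\qquad∎$$

*Remark 2.1.* Suppose that the $L_j$ are differences of variables and that $L=\sum_i w_ix_i$, where the $w_i$ are positive integers with $\sum_iw_i<p$. Then the hypothesis on $L$ holds. Indeed, put $x_0=0$ and view the members of $\Lambda$ as edges on $\{0,1,\ldots,n\}$. Fewer than $n$ edges leave a connected component $I$ which avoids $0$. The corresponding forms all vanish at the indicator vector of $I$, whereas $L$ takes the value $\sum_{i\in I}w_i\ne0$ there.

It remains to decide when $P$ itself survives.

**Theorem 2.2.** *Let $p>n$, and let $k_i$ and $m_{ij}$ $(i<j)$ be positive integers. For $I\subseteq[n]$ write*
$$\mu(I)=\sum_{i,j\in I,\ i<j}m_{ij},\qquad\delta(I)=\sum_{i\in I}(k_i-1)-\mu(I).$$
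*If (1.2) holds and $\delta(I)\ge0$ for all $I$, then*
$$P=\prod_{i<j}(x_i-x_j)^{m_{ij}-1}\notin J(k_1,\ldots,k_n).$$

We detect a nonzero coefficient by means of the Cartier operator. The use of Lemma 2.1 for such a purpose is modelled on Hara [H]. The passage to global logarithmic forms follows Esnault, Schechtman and Viehweg [ESV].

**Lemma 2.1** (Deligne and Illusie [DI, §4.2]; see also [EV, §10]). *Let $Y$ be a smooth variety of dimension less than $p$ over $\mathbb F_p$, with Frobenius map $\phi$, and let $D$ be a simple normal crossings divisor on $Y$. Suppose that $(Y,D)$ lifts to a smooth scheme with a relative simple normal crossings divisor over $\mathbb Z/p^2\mathbb Z$. Then in the derived category of $\mathcal O_Y$-modules there is an isomorphism*
$$\phi_*\Omega_Y^\bullet(\log D)\simeq\bigoplus_i\Omega^i_Y(\log D)[-i]$$
*which induces the Cartier operator on cohomology sheaves.*

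We apply this to the moduli space $\overline M_{0,r}$ of stable rational curves with $r$ marked points. By Knudsen [K], it is smooth and proper over $\mathbb Z$ of relative dimension $r-3$. Its boundary is a relative simple normal crossings divisor, and $\overline M_{0,r+1}$ is its universal curve.

The next lemma is not new; see Liu [L] for wonderful varieties in general. We give a direct proof.

**Lemma 2.2.** *Let $Y=\overline M_{0,r}$ over a field, with boundary $D$. Then $H^q(Y,\Omega^i_Y(\log D))=0$ for all $i$ and all $q>0$.*

*Proof.* For $r=3$, $Y$ is a point. Assume the result for $r$. Let $\pi:Y'=\overline M_{0,r+1}\to Y$ be the universal curve, $\omega_\pi$ its dualizing sheaf, and $\Sigma$ the sum of its $r$ sections. The boundary of $Y'$ is $D'=\pi^{-1}(D)+\Sigma$. The sheaf of relative logarithmic differentials is the line bundle $\omega_\pi(\Sigma)$, so we have exact sequences
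$$0\to\pi^*\Omega^i_Y(\log D)\to\Omega^i_{Y'}(\log D')\to\pi^*\Omega_Y^{i-1}(\log D)\otimes\omega_\pi(\Sigma)\to0.\tag{2.1}$$
The fibres have arithmetic genus zero. Hence $R\pi_*\mathcal O_{Y'}=\mathcal O_Y$, $\pi_*\omega_\pi=0$ and $R^1\pi_*\omega_\pi=\mathcal O_Y$. Taking residues along $\Sigma$ gives an exact sequence
$$0\to\pi_*\omega_\pi(\Sigma)\to\mathcal O_Y^{\oplus r}\xrightarrow{\ \mathrm{sum}\ }\mathcal O_Y\to R^1\pi_*\omega_\pi(\Sigma)\to0.$$
Thus $R\pi_*\omega_\pi(\Sigma)\simeq\mathcal O_Y^{\oplus(r-1)}$. By the projection formula and the induction hypothesis, the outer terms of (2.1) have no higher cohomology. The same then holds for the middle term. ∎

*Proof of Theorem 2.2.* The case $n=1$ is trivial, so let $d=n-1\ge1$.

*Step 1. Reductions.* Since $P$ has integer coefficients, the case $p=\infty$ follows from that of a sufficiently large prime. For the same reason we may take $F=\mathbb F_p$.

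Decreasing the $k_i$ enlarges $J(k_1,\ldots,k_n)$. So we may assume that no $k_i$ can be decreased without making some $\delta(I)$ negative. Each $i$ then belongs to a set on which $\delta$ vanishes. Since
$$\delta(I\cup I')+\delta(I\cap I')\le\delta(I)+\delta(I')$$
and $\delta\ge0$, such sets are closed under unions. Hence $\delta([n])=0$.

*Step 2. Orders along the boundary.* Let $Y=\overline M_{0,n+2}$ over $\mathbb F_p$, with marks $0,1,\ldots,n,\infty$ and boundary $D$. Put $\Delta=\prod_{1\le i<j\le n}(x_i-x_j)$. Placing the last mark at infinity and the first at $x_0=0$ identifies $Y\setminus D$ with the affine variety
$$U=\{(x_1:\cdots:x_n)\in\mathbb P^{d}:\ x_1\cdots x_n\Delta\ne0\}.$$
The components $D_I$ of $D$ are indexed by the sets $I\subseteq\{0,\ldots,n\}$ with $2\le|I|\le n$. Along $D_I$ exactly the points $x_i$ with $i\in I$ collide, and they do so to first order. Thus, for integers $c_{ij}$ with sum zero,
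$$\operatorname{ord}_{D_I}\prod_{0\le i<j\le n}(x_i-x_j)^{c_{ij}}=\sum_{i,j\in I,\ i<j}c_{ij}.\tag{2.2}$$

Define
$$f=\frac{P\Delta}{\prod_ix_i^{k_i-1}},\qquad G=\sum_{I\subseteq[n],\ |I|\ge2}(|I|-1)D_I,\qquad\sigma=\bigwedge_{i=1}^{n-1}\operatorname{dlog}\frac{x_i}{x_n}.$$
The function $f$ has degree $-\delta([n])=0$, so it is a unit on $U$. By (2.2), its order along $D_I$ is $\mu(I)$ if $0\notin I$, and $-\delta(I\setminus\{0\})$ if $0\in I$. The two hypotheses therefore give
$$\operatorname{div}f\le pG.\tag{2.3}$$

Next we check that
$$\sigma\in H^0\big(Y,\Omega_Y^d(\log D)(-G)\big).\tag{2.4}$$
The logarithmic derivative of any unit on $U$ is a section of $\Omega^1_Y(\log D)$, so $\sigma$ is a section of $\Omega^d_Y(\log D)$. Let $I\subseteq[n]$ with $|I|\ge2$, and fix $l\in I$. Then $\sigma=\pm\bigwedge_{i\in[n]\setminus\{l\}}\operatorname{dlog}(x_i/x_l)$. For $i\in I\setminus\{l\}$, the function $z_i=(x_i-x_l)/x_l$ vanishes along $D_I$ by (2.2), and
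$$\operatorname{dlog}\frac{x_i}{x_l}=\frac{z_i}{1+z_i}\operatorname{dlog}z_i.$$
Hence $\sigma$, as a logarithmic form, vanishes along $D_I$ to order at least $|I|-1$. This proves (2.4).

*Step 3. A preimage of $\sigma$ under the Cartier operator $\kappa$.* Consider two subcomplexes of the de Rham complex of rational forms on $Y$:
$$E^\bullet=\Omega^\bullet_Y(\log D)(-pG),\qquad K^\bullet=f\cdot\Omega_Y^\bullet(\log D).$$
Both are closed under differentiation, since $p$th powers have zero differential and $\operatorname{dlog}f$ is logarithmic. Both restrict to $\Omega_U^\bullet$ on $U$. By (2.3), $E^\bullet\subseteq K^\bullet$.

The pair $(Y,D)$ lifts to $\mathbb Z$ and $d<p$, so Lemma 2.1 applies. Tensoring its isomorphism with $\mathcal O_Y(-G)$ gives
$$\phi_*E^\bullet\simeq\bigoplus_i\Omega^i_Y(\log D)(-G)[-i].$$
Consequently the map
$$\mathbb H^d(Y,E^\bullet)\longrightarrow H^0\big(Y,\Omega^d_Y(\log D)(-G)\big)$$
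induced by $\kappa$ is surjective. By (2.4), some class $\xi$ maps to $\sigma$. Its restriction to $U$ lies in $\Omega^d(U)/\mathrm d\Omega^{d-1}(U)$ and has Cartier image $\sigma$.

Each $K^i$ is isomorphic to $\Omega_Y^i(\log D)$, and so has no higher cohomology by Lemma 2.2. The image of $\xi$ in $\mathbb H^d(Y,K^\bullet)$ is therefore represented by a global section $f\eta$, where $\eta\in H^0(Y,\Omega^d_Y(\log D))$. Restricting to $U$, we obtain
$$\kappa(f\eta)=\sigma.\tag{2.5}$$

*Step 4. Reading off a coefficient.* Since $Y$ is proper, the inclusion $U\to Y$ extends to the generic point of each hyperplane in $\mathbb P^d\setminus U$. Pulling back $\eta$, we see that it has at most a simple pole along each of these hyperplanes. On $\mathbb P^d$, the form $\sigma$ has simple poles along the hyperplanes $x_i=0$ and no other zeros or poles. Hence $\eta=g\sigma/\Delta$ for a homogeneous polynomial $g$, and
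$$f\eta=\frac{Pg}{\prod_ix_i^{k_i-1}}\,\sigma.$$
The factor in front of $\sigma$ is a Laurent polynomial in the variables $y_i=x_i/x_n$. Now $\kappa(y^\beta\sigma)$ equals $y^{\beta/p}\sigma$ if $p$ divides every entry of $\beta$, and equals $0$ otherwise. By (2.5), the Laurent polynomial has constant term $1$. In other words, $\prod_ix_i^{k_i-1}$ has coefficient $1$ in $Pg$. Therefore $P\notin J(k_1,\ldots,k_n)$. ∎

**Corollary 2.1.** *Under the hypotheses of Theorem 2.2, let $L=\sum_iw_ix_i$, where the $w_i$ are positive integers with $\sum_iw_i<p$. Then*
$$PL^N\notin J(k_1,\ldots,k_n)\quad\text{for } N=\min\{p-1,\delta([n])\}.$$

*Proof.* By Theorem 2.2 and Remark 2.1, Theorem 2.1 applies with $h=\binom n2$. Here $\deg P+h=\mu([n])$. ∎

## 3. Proofs of Theorems 1.1–1.3

*Proof of Theorem 1.1.* Put $k_i=|A_i|$ and $m_{ij}=|S_{ij}|+1$. Part (b) follows from Lemma 1.1 and Corollary 2.1 with all $w_i=1$.

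For part (a), set $S_{ji}=-S_{ij}$ and $m_{ji}=m_{ij}$ for $i<j$. Call a tuple in $A_1\times\cdots\times A_n$ *admissible* if it satisfies all the restrictions. We prove the following stronger assertion by induction on $n$.

*Suppose that $F=\mathbb Z/p\mathbb Z$ or that (1.2) holds, and that an admissible tuple $(b_1,\ldots,b_n)$ exists. If $w_1,\ldots,w_n$ are positive integers with sum less than $p$, then $\sum_iw_ia_i$ takes at least $\min\{p,\delta([n])+1\}$ values on admissible tuples.*

This is clear if $n=1$ or $\delta([n])<0$, so we exclude both. For $I\subseteq[n]$ and $I'=[n]\setminus I$ we have
$$\delta([n])=\delta(I)+\delta(I')-\sum_{i\in I,\ j\in I'}m_{ij}.\tag{3.1}$$

*Case 1. Condition (1.2) fails for some $I$.* Then $F=\mathbb Z/p\mathbb Z$, $|I|\ge2$ and $\mu(I)>p(|I|-1)$. Put
$$A_*=\{t\in F:\ b_i+t\in A_i\text{ for all }i\in I\}.$$
This set contains $0$, and
$$|A_*|\ge p-\sum_{i\in I}(p-k_i)>\sum_{i\in I}k_i-\mu(I).$$
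In particular $|A_*|-1\ge\delta(I)$.

Consider only tuples with $a_i=b_i+t$ for $i\in I$, where $t\in A_*$. The restrictions within $I$ then hold automatically. For $j\in I'$, the restrictions between $I$ and $j$ say that $t-a_j$ avoids
$$S_{*j}=\bigcup_{i\in I}(S_{ij}-b_i),\qquad\text{where}\quad|S_{*j}|+1\le\sum_{i\in I}m_{ij}.$$
We obtain a system in the $n-|I|+1<n$ variables $t$ and $a_j$ $(j\in I')$. It has the admissible tuple $t=0$, $a_j=b_j$. By (3.1), its value of $\delta$ on the full index set is at least $\delta([n])$. Give $t$ the weight $\sum_{i\in I}w_i$. The total weight is unchanged, and the new weighted sum differs from the old one by a constant. The induction hypothesis gives the assertion.

*Case 2. Condition (1.2) holds, and $\delta(I)<0$ for some $I$.* Both $I$ and $I'$ are nonempty. Fix $a_i=b_i$ for $i\in I$. For each $j\in I'$, delete from $A_j$ the elements incompatible with these values. At most $\sum_{i\in I}|S_{ij}|$ elements are deleted, and $b_j$ remains. The resulting system on $I'$ satisfies (1.2) and has an admissible tuple. By (3.1), its value of $\delta$ on $I'$ is at least $\delta([n])-\delta(I)>\delta([n])$. Again the induction hypothesis applies.

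*Case 3. Condition (1.2) holds, and $\delta(I)\ge0$ for all $I$.* The assertion follows from Corollary 2.1 and Lemma 1.1.

Taking all $w_i=1$ gives (1.3). ∎

*Proof of Theorem 1.2.* We may assume $n\ge2$, so that $p>2$. Take all $m_{ij}=2m$ in Theorem 2.2. If $|I|=r\ge2$, then $\mu(I)=mr(r-1)\le p(r-1)$. Also $\delta(I)\ge0$ for all $I$, because the $k_i$ are nondecreasing. By Corollary 2.1,
$$u=(x_1+\cdots+x_n)^N\prod_{i<j}(x_i-x_j)^{2m-1}\notin J(k_1,\ldots,k_n),$$
where $N=\min\{p-1,\sum_i(k_i-1)-mn(n-1)\}$. Choose a monomial $\prod_ix_i^{\beta_i}$ occurring in $u$ with all $\beta_i<k_i$.

(a) The polynomial $u$ changes sign under every transposition of the variables. Hence the $\beta_i$ are distinct, and $\prod_ix_i^{\gamma_i}$ also occurs in $u$, where $\gamma_1<\cdots<\gamma_n$ is their increasing rearrangement. We have $\gamma_j\le\max\{\beta_1,\ldots,\beta_j\}<k_j$. So for $j\ge i$,
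$$\gamma_i\le\gamma_j-(j-i)<k_j-j+i.$$
Thus $\gamma_i<|A_i|$ for all $i$, and Lemma 1.1 gives $|C|>N$.

(b) Let $\Gamma$ be the group of permutations of $[n]$ which preserve $(k_1,\ldots,k_n)$. Let $\tau$ be the linear functional taking the coefficient of $\prod_ix_i^{k_i-1}$. It is $\Gamma$-invariant and vanishes on $J(k_1,\ldots,k_n)$. Put
$$v=\prod_ix_i^{k_i-1-\beta_i},\qquad \tilde v=\sum_{\rho\in\Gamma}\operatorname{sgn}(\rho)\,\rho(v).$$
Since $\rho(u)=\operatorname{sgn}(\rho)u$ and $p>n$, we have $\tau(u\tilde v)=|\Gamma|\,\tau(uv)\ne0$. The polynomial $\tilde v$ is divisible by
$$\Delta_0=\prod_{i<j,\ k_i=k_j}(x_i-x_j).$$
Therefore $u\Delta_0\notin J(k_1,\ldots,k_n)$. This ideal contains $J(|A_1|,\ldots,|A_n|)$, so Lemma 1.1 again gives $|C|>N$. ∎

*Proof of Theorem 1.3.* Apply Theorem 2.1 with $k_i=|A_i|$, and then Lemma 1.1. ∎
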